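\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An algorithm for computing the split decomposition of a finite metric in subquartic time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{split decomposition} of Bandelt and Dress writes every finite metric \(D\), in a canonical way, as a weighted sum of split metrics and an indecomposable residue. It is one of the basic tools for constructing phylogenetic networks from distance data. For a metric on \(n\) points, the best bound known to us for computing it is the \(O(n^5)\) obtained by Berry and Bryant in 1999. We give a deterministic algorithm that computes the whole decomposition exactly in \(O(n^{(5+\omega)/2})\) time, where \(\omega\) is any feasible exponent for matrix multiplication, and hence in \(O(n^{3.686})\) time. This is less than the time needed to evaluate the defining formula for the weight of a single balanced split. Without fast matrix multiplication, the same algorithm takes \(O(n^4)\) time and \(O(n^2)\) space. We also show that deciding whether \(D\) has any non-trivial split is already as hard as detecting a 4-clique in a graph. Thus the exponent 4 is optimal for combinatorial algorithms if the combinatorial 4-clique conjecture holds.
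\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{section:introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Finding the bipartitions of a set of objects that are supported by their pairwise distances is a basic task in data analysis. The \emph{split decomposition} of Bandelt and Dress \cite{BD92} gives a canonical answer that does not presuppose that the distances come from a tree. It is used in phylogenetics (e.g.\ \cite{BD92b,HB06}), and it has been studied in polyhedral combinatorics (e.g.\ \cite{DL97,Hi06}) and in topological data analysis (e.g.\ \cite{Go24}). This paper is concerned with the time it takes to compute it.

Let \(D\) be a metric on \(X=\{1,\dots,n\}\), \(n\ge 4\). We allow distinct points to have distance \(0\). A \emph{split} \(S=A|B\) is an unordered partition of \(X\) into two non-empty sets, its \emph{sides}, and \(S\) is \emph{trivial} if one side is a singleton. The \emph{split metric} \(\delta_S\) takes the value \(1\) on the pairs separated by \(S\) and \(0\) on all others. Put
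\begin{align*}
\beta(a,a',b,b'):=\max\{\,&D(a,b)+D(a',b'),\ D(a,b')+D(a',b),\\
&D(a,a')+D(b,b')\,\}-D(a,a')-D(b,b').
\end{align*}
The \emph{isolation index} of \(S\) is
\begin{equation}
\label{equation:index}
\alpha_S=\alpha_S(D):=\frac12\min\{\beta(a,a',b,b'): a,a'\in A,\ b,b'\in B\},
\end{equation}
and \(S\) is a \emph{\(D\)-split} if \(\alpha_S>0\). By \cite[Theorem 2 and Corollary 4]{BD92}, there are at most \(\binom n2\) such splits, and
\[
D=D_0+\sum_{S}\alpha_S\,\delta_S
\]
holds for a \emph{residue} \(D_0\) that has no \(D_0\)-split. This is the split decomposition of \(D\). The metric is called \emph{totally decomposable} if \(D_0=0\).

The algorithm of Bandelt and Dress adds the points one at a time and tests both extensions of every split found so far, which takes \(O(n^6)\) time. Berry and Bryant \cite{BB99} (see also \cite{BB01}) reduced this to \(O(n^5)\) by passing from splits to clusters. To our knowledge, their bound has not been improved since. Related problems have fared better. The refined Buneman tree, also treated in \cite{BB99}, can now be computed in \(O(n^3)\) rather than \(O(n^5)\) time \cite{BFOPR03}, and the circular decomposable metrics, a subclass of the totally decomposable ones, can be recognized and decomposed in \(O(n^2)\) time \cite{CF98,CFT96}. The difficulty in general is that there can be \(\Theta(n^2)\) \(D\)-splits, each subject to \(\Theta(n^4)\) conditions.

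Here we compute all \(D\)-splits, their isolation indices and the residue in \(O(n^{(5+\omega)/2})\) time (Theorem~\ref{theorem:main}). Throughout, \(\omega\in(2,3]\) is any fixed number such that two \(n\times n\) matrices can be multiplied by a bilinear algorithm over \(\mathbb Q\) with \(O(n^\omega)\) operations. By \cite{ADVXXZ25}, we may take \(\omega=2.372\), which gives \(O(n^{3.686})\). The recent preprint \cite{Op26} allows any \(\omega>9/4\), which gives \(O(n^{3.626})\). (It works over \(\mathbb C\), but the exponent is invariant under field extensions \cite[Chapter 15]{BCS97}.) Implemented with plain loops, our algorithm takes \(O(n^4)\) time and \(O(n^2)\) space. Arithmetic operations and comparisons are counted at unit cost, and only linear operations and comparisons are applied to the distances.

Two observations allow us to treat all splits simultaneously. First, the number of conditions that a split violates is determined by the sizes of its sides and by its weight as a cut in one auxiliary graph on \(X\). Second, once the \(D\)-splits are known, adding large multiples of their split metrics to \(D\) makes it possible to find all the minima in (\ref{equation:index}) by threshold searches that no longer refer to any particular split.

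Section~\ref{section:long} introduces long quartets and contains the first observation. Section~\ref{section:properties} provides a short list of candidates for the \(D\)-splits and contains the second. The threshold searches are carried out in Section~\ref{section:threshold}, and the algorithm is assembled in Section~\ref{section:algorithm}. In Section~\ref{section:few}, we reduce 4-clique detection to split decomposition, and we give a faster algorithm for metrics with a bounded number of distinct distances.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Long quartets}
\label{section:long}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The aim of this section is a fast test for membership in the set \(\Sigma_D\) of non-trivial \(D\)-splits. A \emph{quartet} \(q=aa'|bb'\) is an unordered partition of a 4-element subset of \(X\) into two pairs, so there are three quartets on every such subset. A split \emph{displays} \(q\) if \(a,a'\) lie on one of its sides and \(b,b'\) on the other. For a symmetric map \(F:X\times X\to\R\), the \emph{length} of \(q\) is \(F(q):=F(a,a')+F(b,b')\), and the \emph{gap} of \(q\) is
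\[
\gamma_F(q):=\frac12\Big(\max_{q'}F(q')-F(q)\Big)\ge 0,
\]
where \(q'\) runs through the three quartets on \(\{a,a',b,b'\}\). We begin with a standard consequence of the triangle inequality.

\begin{lemma}
\label{lemma:distinct}
If \(S\) is a non-trivial split, then \(\alpha_S\) is the minimum of \(\gamma_D(q)\) over the quartets \(q\) displayed by \(S\).
\end{lemma}

\begin{proof}
We have to show that the minimum in (\ref{equation:index}) is attained with \(a\ne a'\) and \(b\ne b'\). The triangle inequality gives
\[
\beta(a,a,b,b')=D(a,b)+D(a,b')-D(b,b')\ge0,
\]
as well as \(D(a',b')-D(a,a')\le D(a,b')\) and \(D(a',b)-D(a,a')\le D(a,b)\). Hence \(\beta(a,a',b,b')\le\beta(a,a,b,b')\) for every \(a'\). As \(|A|\ge2\), a repeated point of \(A\) can therefore be replaced by two distinct ones without increasing \(\beta\). The same applies to \(B\).
\end{proof}

Call \(D\) \emph{generic} if, on every 4-element subset, the three quartets have pairwise distinct lengths. Ties can be broken as follows.

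\begin{lemma}
\label{lemma:generic}
Put \(E(i,i):=0\), and \(E(i,j):=n^2+i\cdot j\) for \(i\neq j\). For all sufficiently small \(\eps>0\), the map \(D_\eps:=D+\eps E\) is a generic metric. For every split \(S\), we have \(\alpha_S(D_\eps)\to\alpha_S(D)\) as \(\eps\to0\).
\end{lemma}

\begin{proof}
The non-zero values of \(E\) lie in \([n^2,2n^2]\), so \(E\) is a metric. For \(i<j<k<l\), we have
\[
E(ij|kl)>E(ik|jl)>E(il|jk),
\]
the two differences being \((l-i)(k-j)\) and \((j-i)(l-k)\). So every tie between \(D\)-lengths is broken and, for small \(\eps\), no new tie arises. Finally, (\ref{equation:index}) is continuous in \(D\).
\end{proof}

For the rest of this section and in the next, \(D\) is assumed to be generic. Then every 4-element subset carries exactly one quartet of maximum length, which we call \emph{long}. The long quartets are those with gap \(0\). By Lemma~\ref{lemma:distinct}, a non-trivial split belongs to \(\Sigma_D\) if and only if it displays no long quartet.

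For \(u\neq v\), let \(N(u,v)\) be the number of long quartets that have \(\{u,v\}\) as one of their two pairs, and put \(N(u,u):=0\). For a symmetric map \(W\) and a split \(S=A|B\), we write
\[
W[S]:=\sum_{a\in A}\sum_{b\in B}W(a,b).
\]
As an example, consider the generic metric on \(\{1,\dots,5\}\) given by
\begin{equation}
\label{equation:example}
D=\begin{pmatrix}
0&5&8&9&10\\
5&0&6&10&9\\
8&6&0&8&10\\
9&10&8&0&7\\
10&9&10&7&0
\end{pmatrix},
\quad\text{for which}\quad
N=\begin{pmatrix}
0&0&2&1&1\\
0&0&0&3&1\\
2&0&0&0&2\\
1&3&0&0&0\\
1&1&2&0&0
\end{pmatrix}.
\end{equation}
Its long quartets are \(13|24\), \(13|25\), \(15|24\), \(14|35\) and \(24|35\). The split \(S=\{1,2\}|\{3,4,5\}\) displays none of them and has \(N[S]=8\). The split \(S'=\{2,5\}|\{1,3,4\}\) displays one of them and has \(N[S']=6\). The general rule is the following.

\begin{lemma}
\label{lemma:count}
Let \(S=A|B\) be any split of \(X\), put \(k:=|A|\) and \(l:=|B|\), and let \(\nu(S)\) be the number of long quartets displayed by \(S\). Then \(N[S]=\phi(k,l)-2\nu(S)\), where
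\[
\phi(k,l):=k\binom l3+l\binom k3+2\binom k2\binom l2 .
\]
\end{lemma}

\begin{proof}
By the definition of \(N\), the number \(N[S]\) is the sum of \(\delta_S(q)\) over all long quartets \(q\). Let \(q\) be the long quartet on a 4-element set \(Y\). If \(Y\) lies on one side of \(S\), then \(\delta_S(q)=0\). If \(S\) separates one point of \(Y\) from the other three, then \(\delta_S(q)=1\), whichever of the three quartets \(q\) is. There are \(k\binom l3+l\binom k3\) such sets \(Y\). For the remaining \(\binom k2\binom l2\) sets, \(\delta_S(q)=0\) if \(S\) displays \(q\), and \(\delta_S(q)=2\) otherwise.
\end{proof}

Encoding quartets by edge weights and evaluating cuts is a familiar device in tree reconstruction (see e.g.\ \cite{SR10}). It gives an exact test here because every 4-element set contributes exactly one quartet.

\begin{cor}
\label{corollary:test}
A non-trivial split \(S=A|B\) belongs to \(\Sigma_D\) if and only if \(N[S]=\phi(|A|,|B|)\).
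\end{cor}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Properties of $\Sigma_D$ and its private quartets}
\label{section:properties}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We still need a short list of splits to which Corollary~\ref{corollary:test} can be applied, and a way of finding the isolation indices of those that pass. For both purposes we use the \emph{Farris transform} of a symmetric map \(F\) at a point \(r\in X\),
\[
s^F_r(u,v):=F(r,u)+F(r,v)-F(u,v).
\]
For distinct \(r,z,u,v\), we have \(F(rz|uv)=F(r,z)+F(r,u)+F(r,v)-s^F_r(u,v)\), and the sum of the first three terms is symmetric in \(z,u,v\). Therefore
\begin{equation}
\label{equation:farris}
2\gamma_F(rz|uv)=\max\big\{0,\ s^F_r(u,v)-\min\{s^F_r(u,z),s^F_r(v,z)\}\big\}.
\end{equation}

The list of candidates comes from the theory of weak hierarchies \cite{BD89}, which also underlies \cite{BB99}. For distinct \(u,v\in X\setminus\{n\}\), put
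\[
C(u,v):=\{u,v\}\cup\{z\in X\setminus\{n,u,v\}: nz|uv \text{ is long}\}.
\]

\begin{lemma}
\label{lemma:candidates}
If \(A|B\in\Sigma_D\) and \(n\in A\), then \(B=C(u,v)\) for some distinct \(u,v\in B\). In particular, \(|\Sigma_D|\le\binom{n-1}2\).
\end{lemma}

\begin{proof}
Choose distinct \(u,v\in B\) that minimize \(s^D_n(u,v)\). If \(z\in B\setminus\{u,v\}\), then \(nz|uv\) has gap \(0\) by (\ref{equation:farris}), so it is long. If \(z\in A\setminus\{n\}\), then \(nz|uv\) is displayed by \(A|B\), so it is not long.
\end{proof}

We turn to the isolation indices. Call \(q\) a \emph{private quartet} of \(S\in\Sigma_D\) if \(S\) is the only member of \(\Sigma_D\) that displays \(q\). Part (i) of the next lemma also follows from \cite[Theorem 1]{BD92}.

\begin{lemma}
\label{lemma:private}
\begin{itemize}
\item[(i)] If \(S\in\Sigma_D\) displays \(q\) and \(\gamma_D(q)=\alpha_S\), then \(q\) is a private quartet of \(S\).
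\item[(ii)] For distinct \(r,u,v\in X\), at most two members of \(\Sigma_D\) have a private quartet of the form \(rz|uv\) with \(z\in X\setminus\{r,u,v\}\).
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that \(q=aa'|bb'\) is displayed by a second split \(S'\in\Sigma_D\). After exchanging the two pairs if necessary, there is a point \(x\) that lies with \(a,a'\) in \(S\) and with \(b,b'\) in \(S'\). Put \(s:=s^D_x\), and name the points within each pair so that \(s(a,b)\) is smallest among \(s(a,b)\), \(s(a,b')\), \(s(a',b)\) and \(s(a',b')\). The split \(S\) displays \(xa'|bb'\), and \(S'\) displays \(xb'|aa'\). Both quartets thus have positive gap, and Lemma~\ref{lemma:distinct} and (\ref{equation:farris}) give
\begin{align*}
2\alpha_S&\le s(b,b')-\min\{s(a',b),s(a',b')\},\\
2\alpha_{S'}&\le s(a,a')-\min\{s(a,b'),s(a',b')\}.
\end{align*}
If one of the two minima equals \(s(a',b')\), their sum is at least \(s(a,b)+s(a',b')\). Otherwise it equals \(s(a,b')+s(a',b)\). Moreover,
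\begin{align*}
s(a,a')+s(b,b')-s(a,b)-s(a',b')&=D(ab|a'b')-D(q)\le2\gamma_D(q),\\
s(a,a')+s(b,b')-s(a,b')-s(a',b)&=D(ab'|a'b)-D(q)\le2\gamma_D(q).
\end{align*}
In both cases we obtain \(\alpha_S+\alpha_{S'}\le\gamma_D(q)=\alpha_S\), which contradicts \(\alpha_{S'}>0\).

(ii) Suppose that \(rz_i|uv\) is a private quartet of \(S_i\) for three distinct splits \(S_1,S_2,S_3\in\Sigma_D\). Then \(z_1,z_2,z_3\) are distinct. For \(j\ne i\), the split \(S_i\) separates \(r\) from \(u,v\) but does not display \(rz_j|uv\), so it places \(z_j\) with \(u,v\). Hence \(S_i\) displays \(rz_i|z_jz_k\), where \(\{i,j,k\}=\{1,2,3\}\). One of these three quartets is long, a contradiction.
\end{proof}

Private quartets can be recognized without looking at the splits one by one. This rests on the following form of the additivity of isolation indices (cf.\ \cite{BD92}).

\begin{lemma}
\label{lemma:additive}
Let \(q\) be a quartet and \(q^*\) the long quartet on the same four points. For every \(S\in\Sigma_D\),
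\begin{equation}
\label{equation:linear}
\delta_S(q^*)-\delta_S(q)=
\begin{cases}
2&\text{if \(S\) displays \(q\),}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Consequently, if \(T=\sum_{S\in\Sigma_D}\lambda_S\delta_S\) with all \(\lambda_S\ge0\), and if \(K\ge0\), then
\[
\gamma_T(q)=\sum_{S\in\Sigma_D\text{ displays }q}\lambda_S
\qquad\text{and}\qquad
\gamma_{D+KT}(q)=\gamma_D(q)+K\gamma_T(q).
\]
\end{lemma}

\begin{proof}
If \(S\) displays none of the three quartets on the four points, all three have the same \(\delta_S\)-length. Otherwise the displayed quartet has \(\delta_S\)-length \(0\), and the other two, which include \(q^*\), have \(\delta_S\)-length \(2\). This proves (\ref{equation:linear}). It follows that \(q^*\) has maximum length for each \(F\in\{D,T,D+KT\}\). So \(2\gamma_F(q)=F(q^*)-F(q)\) for these maps, and both formulas follow by linearity.
\end{proof}

To conclude the section, we choose the weights. Put \(m:=|\Sigma_D|\), let \(\lambda\) be a bijection from \(\Sigma_D\) onto \(\{m+1,\dots,2m\}\), and put
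\begin{equation}
\label{equation:weights}
T:=\sum_{S\in\Sigma_D}\lambda_S\delta_S,\qquad K:=2\max_{x,y\in X}D(x,y),\qquad G:=D+KT .
\end{equation}

\begin{lemma}
\label{lemma:select}
\begin{itemize}
\item[(i)] A quartet \(q\) is a private quartet of \(S\) if and only if \(\gamma_T(q)=\lambda_S\).
\item[(ii)] Let \(S\in\Sigma_D\) display a quartet \(q=rz|uv\) with \(\gamma_D(q)=\alpha_S\). Suppose that \(\lambda_S<\lambda_{S'}\) for every other \(S'\in\Sigma_D\) that has a private quartet of the form \(rz'|uv\). Then \(\gamma_G(q)\ge K\). Moreover, if \(q'\) minimizes \(\gamma_G\) among the quartets \(rz'|uv\) with \(\gamma_G(rz'|uv)\ge K\), then \(\gamma_T(q')=\lambda_S\) and \(\gamma_D(q')=\alpha_S\).
\end{itemize}
\end{lemma}

\begin{proof}
(i) This follows from Lemma~\ref{lemma:additive}, because the weights are positive and distinct and any two of them sum to more than \(2m\).

(ii) We have \(\gamma_G=\gamma_D+K\gamma_T\), where \(0\le\gamma_D<K\) and \(\gamma_T\) takes non-negative integer values. So \(\gamma_G\ge K\) is equivalent to \(\gamma_T>0\), and minimizing \(\gamma_G\) amounts to minimizing \((\gamma_T,\gamma_D)\) lexicographically. By Lemma~\ref{lemma:private}(i), \(\gamma_T(q)=\lambda_S>0\). Hence \(\gamma_G(q)\ge K\) and \(0<\gamma_T(q')\le\lambda_S\le2m\). It follows that \(q'\) is a private quartet of a split \(S'\) with \(\lambda_{S'}\le\lambda_S\), and our assumption forces \(S'=S\). Thus \(\gamma_T(q')=\gamma_T(q)\), and so \(\gamma_D(q')\le\gamma_D(q)=\alpha_S\). Equality holds because \(S\) displays \(q'\).
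\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Threshold searches}
\label{section:threshold}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In view of (\ref{equation:farris}), both the computation of \(N\) and the minimization in Lemma~\ref{lemma:select} lead to the following problem, which we call \(\textsc{Threshold}(s,\tau)\). We are given a set \(V\) with \(p\ge3\) elements and symmetric real-valued maps \(s\) and \(\tau\) on the pairs of distinct elements of \(V\). For all distinct \(u,v\in V\), consider the set of those \(z\in V\setminus\{u,v\}\) that satisfy
\[
\min\{s(u,z),s(v,z)\}\le\tau(u,v).
\]
We have to report its size, the \emph{count} of \((u,v)\). If the set is non-empty, we also have to report a \emph{witness} for \((u,v)\), that is, a member \(z\) for which the left-hand side is largest.

Trying every \(z\) solves this problem in \(O(p^3)\) time and \(O(p^2)\) space. Without the thresholds, finding the witnesses is essentially the computation of a \((\max,\min)\)-product. The proof below adapts the row and column balancing that Duan and Pettie \cite{DP09} devised for that product, building on \cite{Ma91}.

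\begin{lemma}
\label{lemma:threshold}
\(\textsc{Threshold}(s,\tau)\) can be solved in \(O(p^{(3+\omega)/2})\) time.
\end{lemma}

\begin{proof}
Call an ordered pair \((u,z)\) of distinct elements of \(V\) an \emph{entry}, lying in row \(u\) and column \(z\). Sort the entries by increasing \(s(u,z)\), breaking ties arbitrarily, and let \(\prec\) be the resulting linear order. For \(u\ne v\), put
\[
Z(u,v):=\{z\in V\setminus\{u,v\}:(u,z)\prec(v,z)\}.
\]
Then \(V\setminus\{u,v\}\) is the disjoint union of \(Z(u,v)\) and \(Z(v,u)\), and we have \(\min\{s(u,z),s(v,z)\}=s(u,z)\) on \(Z(u,v)\). So it is enough, for every ordered pair \((u,v)\), to count the \(z\in Z(u,v)\) with \(s(u,z)\le\tau(u,v)\), and to find the one among them for which \((u,z)\) comes last.

Put \(h:=\lceil p^{(\omega-1)/2}\rceil\) and \(g:=\lceil p/h\rceil\). Cut the sorted list into at most \(g\) \emph{bands} of \(ph\) consecutive entries. Within each band, cut the sorted entries of each row into \emph{row pieces} of \(h\) consecutive entries, and those of each column into \emph{column pieces} of \(h\) consecutive entries. In each of these subdivisions the last part may be shorter. A band contains at most \(2p\) row pieces, namely at most \(p\) full ones and at most one shorter one per row. Likewise, it contains at most \(2p\) column pieces. Every row consists of at most \(g+p/h\le2g\) pieces altogether.

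For every piece \(R\) of a row \(u\) and every \(v\ne u\), we first compute
\[
c(R,v):=|\{z\in Z(u,v):(u,z)\in R\}|.
\]
A column piece is an interval of its column with respect to \(\prec\). Hence, if \((u,z)\) lies in the column piece \(L\), the entries \((v,z)\succ(u,z)\) are of two kinds: those that come after all of \(L\), and those that lie in \(L\).

To count the first kind, fix a band and form two 0/1 matrices. For a row piece \(R\) and a column piece \(L\) of this band, put \(P(R,L):=|R\cap L|\). If \(L\) lies in column \(z\) and \(v\in V\), put \(Q(L,v):=1\) if \((v,z)\) is an entry that comes after all of \(L\), and \(Q(L,v):=0\) otherwise. The contribution of the first kind to \(c(R,v)\) is \((PQ)(R,v)\). Both matrices have at most \(2p\) rows and columns, so all bands together take \(O(gp^\omega)\) time.

To count the second kind, run through all pairs \((u,z)\prec(v,z)\) that lie in a common column piece, and add \(1\) to \(c(R,v)\) for the row piece \(R\) containing \((u,z)\). There are at most \(p^2h\) such pairs.

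Now fix \((u,v)\) and go through the pieces of row \(u\) in order. First come those on which \(s\le\tau(u,v)\) holds throughout. Each such piece \(R\) is recognized from its last entry and contributes \(c(R,v)\) to the required number. Of the later pieces, only the first can contain an entry with \(s\le\tau(u,v)\), and we inspect its entries directly. If it contributes some \(z\), this also yields the last one. If not, the last \(z\), if there is any, is found by inspecting the last of the preceding pieces that has \(c(R,v)>0\). This takes \(O(g+h)\) time for each pair \((u,v)\).

The total time is \(O(p^2\log p+gp^\omega+p^2h+p^2g)=O(p^{(3+\omega)/2})\).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The algorithm for computing the split decomposition}
\label{section:algorithm}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

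Figure~\ref{figure:algorithm} gives the algorithm \textsc{ComputeSplits}(\(D\)) for a generic metric. Lines~1--5 determine \(\Sigma_D\), Lines~6--13 find the isolation indices of its members, and Line~14 deals with the trivial splits. An arbitrary metric \(D\) is handled by running the algorithm on \(D_\eps\) with a symbolic \(\eps\), as explained in the proof below.

\begin{figure}[t]
\begin{tabbing}
XXX\= XX\= XX\= XX\= XX\= \kill
{\large \textsc{ComputeSplits}(\(D\))}\\
\rule{13cm}{0.5pt}\\
Input: \> \> \> a generic metric \(D\) on \(X=\{1,\dots,n\}\)\\
Output: \> \> \> the \(D\)-splits and their isolation indices\\
\rule{13cm}{0.5pt}\\
1. \> \textbf{for each} \(r\in X\) \textbf{do}\\
2. \> \> Solve \(\textsc{Threshold}(s^D_r,s^D_r)\) on \(X\setminus\{r\}\), with counts \(c_r(u,v)\).\\
3. \> Put \(N(u,v):=\frac12\sum_{r\ne u,v}\big(n-3-c_r(u,v)\big)\) for all \(u\neq v\).\\
4. \> List the distinct non-trivial splits of the form \((X\setminus C(u,v))\,|\,C(u,v)\).\\
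5. \> Keep those \(A|B\) with \(N[A|B]=\phi(|A|,|B|)\) and call them \(S_1,\dots,S_m\).\\
6. \> Put \(\mu_i:=\infty\) for \(i=1,\dots,m\).\\
7. \> \textbf{for each} of the weightings \(\lambda_{S_i}:=m+i\) and \(\lambda_{S_i}:=2m+1-i\) \textbf{do}\\
8. \> \> Compute \(T\), \(K\) and \(G\) according to (\ref{equation:weights}).\\
9. \> \> \textbf{for each} \(r\in X\) \textbf{do}\\
10. \> \> \> Solve \(\textsc{Threshold}(s^G_r,\,s^G_r-2K)\) on \(X\setminus\{r\}\).\\
11. \> \> \> \textbf{for each} \((u,v)\) for which a witness \(z\) was reported \textbf{do}\\
12. \> \> \> \> \textbf{if} \(\gamma_T(rz|uv)=\lambda_{S_i}\) for some \(i\), \textbf{then}\\
13. \> \> \> \> \> Put \(\mu_i:=\min\{\mu_i,\gamma_D(rz|uv)\}\).\\
14. \> Compute the isolation indices of the trivial splits from (\ref{equation:index}).\\
15. \> \textbf{return} the pairs \((S_i,\mu_i)\) and the trivial \(D\)-splits with their indices.
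\end{tabbing}
\caption{Computing the split decomposition of a generic metric.}
\label{figure:algorithm}
\end{figure}

Let us trace the algorithm on the metric in (\ref{equation:example}). The sets \(C(u,v)\) are
\[
\{1,2\},\quad\{2,3\},\quad\{3,4\},\quad\{1,2,3\},\quad\{1,3,4\},\quad\{1,2,3,4\}.
\]
The last one gives a trivial split. The fifth is rejected in Line~5, since its cut has weight \(6\) whereas \(\phi(2,3)=8\). The first four give \(S_1,\dots,S_4\), in this order. Now consider \(r=3\) and \(\{u,v\}=\{1,5\}\) in Lines~10--13. The quartet \(32|15\) is a private quartet of \(S_2\), and \(34|15\) is one of \(S_3\). The weighting \((5,6,7,8)\) yields the witness \(z=2\) and updates \(\mu_2\), while \((8,7,6,5)\) yields \(z=4\) and updates \(\mu_3\). In the end, \((\mu_1,\dots,\mu_4)=(1,\frac12,\frac12,2)\).

Every non-trivial split is stored as a pair \((u,v)\) for which \(C(u,v)\) is one of its sides. The side of any given point can then be found in constant time, and all splits can be written out in full in \(O(n^3)\) time.

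\begin{theorem}
\label{theorem:main}
For every metric \(D\) on \(n\) points, the \(D\)-splits, their isolation indices and the residue \(D_0\) can be computed deterministically
\begin{itemize}
\item[(i)] in \(O(n^4)\) time and \(O(n^2)\) space without fast matrix multiplication, and
\item[(ii)] in \(O(n^{(5+\omega)/2})\) time with it.
\end{itemize}
\end{theorem}

\begin{proof}
We start with the correctness of \textsc{ComputeSplits}(\(D\)) for generic \(D\). In this case the three numbers \(s^D_r(u,v)\), \(s^D_r(u,z)\), \(s^D_r(v,z)\) are distinct, and \(rz|uv\) is long exactly if the first is the smallest. So \(n-3-c_r(u,v)\) is the number of \(z\) for which \(rz|uv\) is long. Summing over \(r\) counts every long quartet containing the pair \(\{u,v\}\) twice. Hence Line~3 computes \(N\). By Lemma~\ref{lemma:candidates} and Corollary~\ref{corollary:test}, we obtain \(\{S_1,\dots,S_m\}=\Sigma_D\) in Line~5.

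By Lemma~\ref{lemma:select}(i), Line~13 updates \(\mu_i\) only with gaps of quartets displayed by \(S_i\). So \(\mu_i\ge\alpha_{S_i}\) at all times. For the converse, use Lemma~\ref{lemma:distinct} to choose a quartet \(rz|uv\) displayed by \(S_i\) whose gap is \(\alpha_{S_i}\). By Lemma~\ref{lemma:private}, it is a private quartet of \(S_i\), and at most one other split has a private quartet of the form \(rz'|uv\). The two weightings in Line~7 order \(\Sigma_D\) in opposite ways, so one of them satisfies the hypothesis of Lemma~\ref{lemma:select}(ii). Consider Line~10 for this weighting and this \(r\). Since \(K>0\), it follows from (\ref{equation:farris}) that
\[
\min\{s^G_r(u,z'),s^G_r(v,z')\}\le s^G_r(u,v)-2K
\quad\Longleftrightarrow\quad
\gamma_G(rz'|uv)\ge K,
\]
and that, among these \(z'\), maximizing the minimum on the left is the same as minimizing \(\gamma_G(rz'|uv)\). By Lemma~\ref{lemma:select}(ii), a witness \(z'\) for \((u,v)\) is reported, and it satisfies \(\gamma_T(rz'|uv)=\lambda_{S_i}\) and \(\gamma_D(rz'|uv)=\alpha_{S_i}\). Thus \(\mu_i=\alpha_{S_i}\) at the end.

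Next we bound the run time. Membership in \(C(u,v)\) is decided in constant time, so the duplicates in Line~4 can be removed by radix sorting in \(O(n^3)\) time and \(O(n^2)\) space. Each execution of Lines~12--13 takes constant time. A trivial split involves only \(O(n^2)\) terms in (\ref{equation:index}). Therefore everything takes \(O(n^3)\) time, with the exception of
\begin{itemize}
\item[(a)] the \(3n\) instances of \textsc{Threshold},
\item[(b)] the evaluation of \(N[S]\) for fewer than \(n^2\) splits in Line~5, and
\item[(c)] three weighted sums of fewer than \(n^2\) split metrics, two in Line~8 and one for \(D_0=D-\sum_S\alpha_S\delta_S\).
\end{itemize}
Done directly, each of (a), (b) and (c) takes \(O(n^4)\) time. The space is \(O(n^2)\) if the sums in Line~3 are accumulated during the loop in Line~1. This gives the bounds in (i).

For (ii), Lemma~\ref{lemma:threshold} handles (a) in \(O(n\cdot n^{(3+\omega)/2})\) time. For (b) and (c), let \(U\) be the 0/1 matrix that has, for each split \(S=A|B\) concerned, the characteristic vector of \(B\) as a row. Then \(N[S]=\sum_{a\in A}(UN)(S,a)\). If \(\Lambda\) is the diagonal matrix of the weights and \(M:=U^{\mathsf T}\Lambda U\), then the weighted sum of the split metrics has the value \(M(u,u)+M(v,v)-2M(u,v)\) at \((u,v)\). Cutting \(U\) into blocks of \(n\) rows reduces each of these products to at most \(n\) products of \(n\times n\) matrices. So (b) and (c) take \(O(n^{\omega+1})\) time, and \(\omega+1\le(5+\omega)/2\).

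Finally, let \(D\) be arbitrary. We run the algorithm on the metric \(D_\eps\) of Lemma~\ref{lemma:generic}. Since the distances undergo only linear operations, every number derived from them has the form \(x+y\eps\). We store it as the pair \((x,y)\) and compare such pairs lexicographically, at a constant factor in cost. Any finite sequence of these comparisons agrees with the comparisons of real numbers for all sufficiently small \(\eps>0\). So the symbolic run obeys the bounds above. For all sufficiently small \(\eps>0\), it returns exactly the \(D_\eps\)-splits, with their indices in the form \(x_S+y_S\eps\). By Lemma~\ref{lemma:generic}, \(\alpha_S(D)=x_S\) for the splits returned and \(\alpha_S(D)=0\) for all others. We discard the splits with \(x_S=0\) and compute \(D_0\) from the rest.
\end{proof}

A set \(\mathcal S\) of splits is \emph{weakly compatible} if there is no 4-element set all three of whose quartets are displayed by members of \(\mathcal S\). By \cite[Theorem 3]{BD92}, this holds if and only if \(\mathcal S\) is exactly the set of \(D\)-splits of the metric \(D=\sum_{S\in\mathcal S}\delta_S\). In particular, it requires \(|\mathcal S|\le\binom n2\). As this metric can be formed as in (c), we obtain the following.

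\begin{cor}
Total decomposability of a metric on \(n\) points, and weak compatibility of a set of at most \(\binom n2\) splits of \(n\) points, can be decided in \(O(n^{(5+\omega)/2})\) time.
\end{cor}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cliques and metrics with few distances}
\label{section:few}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now ask how far Theorem~\ref{theorem:main} could be improved. Already for metrics with three non-zero distances, the problem contains the detection of 4-cliques.

\begin{theorem}
\label{theorem:clique}
From a graph \(H\) with \(p\) vertices one can construct, in \(O(p^2)\) time, a metric \(D\) on \(4p+4\) points with non-zero distances in \(\{2,3,4\}\) such that \(D\) has a non-trivial \(D\)-split if and only if \(H\) has no 4-clique.
\end{theorem}

\begin{proof}
Add an isolated vertex to \(H\). Then replace every vertex by two non-adjacent \emph{twins}, joining two new vertices if the vertices they replace were adjacent. The resulting graph \(H'\) has a 4-clique if and only if \(H\) has one. Let \(X\) be the union of two disjoint copies \(A\) and \(B\) of the vertex set of \(H'\), and call two points of \(X\) adjacent if the underlying vertices are adjacent in \(H'\). For \(x\ne y\), put
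\[
D(x,y):=
\begin{cases}
3&\text{if \(x,y\) are adjacent,}\\
2&\text{if \(x,y\) are non-adjacent and in the same copy,}\\
4&\text{if \(x,y\) are non-adjacent and in different copies.}
\end{cases}
\]
This is a metric since \(4\le2+2\). Write \(\tilde x\) for the twin of \(x\) in the same copy, so that \(D(x,\tilde x)=2\) and \(D(x,y)=D(\tilde x,y)\) for all \(y\notin\{x,\tilde x\}\). Let \(a_0\in A\) and \(b_0\in B\) be copies of an isolated vertex.

We claim that a non-trivial \(D\)-split \(S\) can only be \(A|B\). Suppose first that \(S\) separates two twins \(x,\tilde x\). By symmetry, we may assume that they lie in \(A\) and that \(b_0\) is on the side of \(\tilde x\). Choose \(y\ne x\) on the side of \(x\). The displayed quartet \(xy|\tilde xb_0\) has length \(D(x,y)+4\ge6\). The quartet \(\tilde xy|xb_0\) has the same length, and \(x\tilde x|yb_0\) has length at most \(6\). So \(S\) displays a quartet with gap \(0\), which is impossible. Hence \(S\) separates no twins. If it separated some \(a\in A\) from \(a_0\), it would display \(a\tilde a|a_0\tilde a_0\). All six distances between these points are \(2\), so the gap would again be \(0\). Thus \(A\) lies on one side of \(S\). The same holds for \(B\), and the claim follows.

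A quartet \(aa'|bb'\) with \(a,a'\in A\) and \(b,b'\in B\) has length at most \(6\), and the other two quartets on its points have length at least \(6\). Its gap is therefore \(0\) if and only if all six distances equal \(3\), that is, if and only if the underlying vertices form a 4-clique in \(H'\). By Lemma~\ref{lemma:distinct}, \(A|B\) is a \(D\)-split if and only if there is no such clique.
\end{proof}

It is conjectured that no \emph{combinatorial} algorithm detects 4-cliques in \(O(p^{4-\eta})\) time for any \(\eta>0\) (see e.g.\ \cite[Conjecture 2]{ASW26}). The term is informal and is meant to exclude fast matrix multiplication and related algebraic methods. Under this conjecture, the exponent in Theorem~\ref{theorem:main}(i) is optimal among such algorithms.

With algebraic methods, Eisenbrand and Grandoni \cite{EG04} detect 4-cliques in \(O(p^\rho)\) time, where \(\rho\ge3\) is any number such that a \(p^2\times p\) matrix can be multiplied by a \(p\times p\) matrix in \(O(p^\rho)\) time. For example, one can take \(\rho=\omega+1\). We can match this bound on a class of metrics that includes those in Theorem~\ref{theorem:clique}.

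\begin{theorem}
\label{theorem:few}
If the number of distinct values of \(D\) is bounded by a constant, then the split decomposition of \(D\) can be computed in \(O(n^\rho)\) time.
\end{theorem}

\begin{proof}
Long quartets and the map \(N\) now refer to \(D_\eps\), for sufficiently small \(\eps>0\). The gap \(\gamma_D\) takes only a bounded number of values \(t\). Let \(\chi_q(u,v)\) be \(1\) if \(\{u,v\}\) is one of the pairs of the quartet \(q\), and \(0\) otherwise. With \(q^*\) as in Lemma~\ref{lemma:additive}, put
\[
W_t:=\sum_{q:\ \gamma_D(q)=t}(\chi_{q^*}-\chi_q).
\]
Let \(S\in\Sigma_{D_\eps}\). Since \(\chi_q[S]=\delta_S(q)\), it follows from (\ref{equation:linear}) that \(W_t[S]\) is twice the number of quartets \(q\) with \(\gamma_D(q)=t\) that are displayed by \(S\). Hence \(\alpha_S(D)\) is the least \(t\) with \(W_t[S]\ne0\).

By Lemma~\ref{lemma:generic}, \(\Sigma_D\subseteq\Sigma_{D_\eps}\). Given \(N\) and the maps \(W_t\), we therefore obtain \(\Sigma_D\) and the indices from Lines~4--5 and the products \(UN\) and \(UW_t\), with \(U\) as in the proof of Theorem~\ref{theorem:main}. These take \(O(n^\rho)\) time. So does the product that yields the residue, whose shape is a permutation of theirs (see \cite[Chapter 15]{BCS97}). The trivial splits take \(O(n^3)\) time.

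It remains to compute \(N\) and the \(W_t\). Let the \emph{type} of an ordered pair \((x,y)\) of distinct points consist of \(D(x,y)\) and the sign of \(x-y\). The types of the six pairs among \(u,v,w,z\) determine the \(D\)-gaps of the three quartets on these points. By the proof of Lemma~\ref{lemma:generic}, they also determine which one is long. So it suffices, for each of the boundedly many patterns of six types and for all \((u,v)\), to count the pairs \((w,z)\) that complete \((u,v)\) to this pattern. If \(M_1,\dots,M_6\) are the 0/1 matrices of the six types, with zero diagonal, this number is
\[
M_1(u,v)\sum_{z}M_2(u,z)M_3(v,z)\sum_w\big(M_4(u,w)M_5(v,w)\big)M_6(w,z).
\]
The inner sums are the entries of the product of an \(n^2\times n\) matrix with an \(n\times n\) matrix, and the outer sums take \(O(n^3)\) time altogether.
\end{proof}

For arbitrary metrics, a gap remains between the exponents \(\rho\) and \((5+\omega)/2\). The threshold searches are the only steps of \textsc{ComputeSplits} that are not known to take \(O(n^\rho)\) time. The bound of \cite{DP09} for the \((\max,\min)\)-product has recently been lowered \cite{MM26}, and we leave open whether that improvement extends to \textsc{Threshold}.

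\end{document}
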